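\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\parskip \medskipamount
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bE}{\boldsymbol{E}}

\begin{document}

\title{Active phase for activated random walks on transient graphs:\\
a short proof for arbitrary sleeping rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Taggi proved that on vertex-transitive, amenable, transient graphs the
critical density of the Activated Random Walk model is less than one for every
sleeping rate $\lambda$, and is $O(\sqrt\lambda)$ as $\lambda\to0$. We give a
short proof of this theorem, with an explicit bound which is $O(\lambda)$. It
uses only the Abelian property and the 0-1 law, and needs neither weak
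stabilization nor the particle-wise construction. We also give a short proof
that the critical density is at least $\lambda/(1+\lambda)$ on every
vertex-transitive graph.

MSC 2020 \emph{subject classifications.} Primary 82C22; Secondary 60K35, 82C26.
\end{abstract}

\section{Introduction}

Activated random walk (ARW) is a conservative particle system which serves as a
model of self-organized criticality. Let $G=(V,E)$ be an infinite, connected,
locally finite, vertex-transitive simple graph. At time zero the vertices carry
independent Poisson numbers of particles with mean $\mu$, all of them active.
An active particle moves as a simple random walk with jump rate one and, while
it is alone at a vertex, falls asleep at rate $\lambda\in(0,\infty)$. A
sleeping particle stays where it is, and wakes up when another particle
arrives. The system \emph{fixates} if the state of every vertex is eventually
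constant, and is \emph{active} otherwise. The critical density is
\[
\mu_c(\lambda):=\inf\{\mu\ge0:\ \mathbb P(\text{ARW is active})>0\}.
\]

Rolla and Sidoravicius \cite{RS} asked whether $\mu_c(\lambda)<1$. On transient
graphs this was shown for small $\lambda$ by Stauffer and Taggi \cite{ST}, and
for all $\lambda$, assuming amenability, by Taggi \cite{Taggi}. The recurrent
lattices $\mathbb Z$ and $\mathbb Z^2$ were settled in \cite{HRR} and
\cite{AFG}.

Our main purpose is to give a simple proof of Taggi's theorem
\cite[Theorem 1.1]{Taggi}, in the following quantitative form. Let $g$ be the
expected number of visits of a simple random walk to its starting vertex, time
zero included.

\begin{theorem}\label{thm:active}
If $G$ is vertex-transitive, amenable and transient, then for every
$\lambda\in(0,\infty)$,
\[
\mu_c(\lambda)\le\frac{\log(1+2g\lambda)}{\log(2+2g\lambda)}<1 .
\]
In particular $\mu_c(\lambda)\le 3g\lambda$, so that
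$\lim_{\lambda\to0}\mu_c(\lambda)/\lambda^{1/2}=0$.
\end{theorem}

The novelty is in the proof, not in the bound. On $\mathbb Z^d$, $d\ge3$,
bounds of the same order as $\lambda\to0$ and as $\lambda\to\infty$ are due to
Asselah, Forien and Gaudilli\`ere \cite{AFG}. Sharper ones were obtained by
Junge, Kaufman and Meisel \cite{JKM} and by Kaufman and Meisel \cite{KM}.

The second theorem of \cite{Taggi} extends a lower bound of \cite{RS,ST} from
amenable to non-amenable graphs. We prove it too, by a separate argument which
does not distinguish between the two cases.

\begin{theorem}\label{thm:fixation}
If $G$ is vertex-transitive, then $\mu_c(\lambda)\ge\frac{\lambda}{1+\lambda}$
for every $\lambda\in(0,\infty)$.
\end{theorem}

\paragraph{Description of the proofs}
The shortest earlier proofs of Taggi's theorem that we know of are the
streamlined versions of his argument in \cite[Section 7]{Rolla} and
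\cite{JKM,KM}. They introduce two further notions of stabilization, weak and
strong, with their own Abelian properties and least action principles. They
then decouple the number of chances to fall asleep at a vertex from the
outcomes of these chances, and bound its mean by comparing the odometers of two
systems which differ by one particle. Finally they appeal to the activity
criterion of Rolla and Tournier \cite{RT} or to conservation of mass
\cite{AG}, both of which are proved by following labelled particles in the
infinite system.

We use none of these steps. We bound the probability that the stabilization of
a finite set $K$ leaves sleeping particles \emph{exactly} on a given set $A$.
For this event one may forbid sleep outside $A$ and start with one particle at
each vertex of $A$. Each particle in turn must then fall asleep at its own
vertex before it escapes from $K$, and transience makes this cost a fixed
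factor $q<1$ per particle. Summing over $A$ bounds the final density away from
one. To deduce activity we prove the Rolla--Tournier criterion for Poisson
initial conditions by one application of the Cauchy--Schwarz inequality.

The idea of fixing $A$, deleting the sleep instructions outside it, filling it,
moving its particles one at a time and summing over $A$ is due to Forien and
Gaudilli\`ere \cite{FG}. It is also the basis of \cite{AFG}, which is the work
closest to ours. Those papers work on the torus, where no particle can escape.
They therefore have to track reactivations, prove that stabilization takes an
exponential time, and transfer this fact to $\mathbb Z^d$. Our observation is
that with an absorbing boundary a single pass through $A$ suffices, and
reactivations can be ignored. The probability that no particle exits a segment
of $\mathbb Z$ was studied by Forien \cite{Forien}, and comparison with
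independent walks, which we use for the activity criterion, goes back to
Shellef \cite{Shellef}.

For Theorem \ref{thm:fixation} we keep a one-vertex estimate of \cite{ST}, and
replace the boundary estimates of \cite{Taggi} by killing each jumping particle
with a small probability.

Section \ref{sec:DF} sets up the Diaconis-Fulton representation. Theorem
\ref{thm:active} is proved in Section \ref{sec:active} and Theorem
\ref{thm:fixation} in Section \ref{sec:fixation}.

\section{Diaconis-Fulton representation}\label{sec:DF}

\paragraph{Notation}
We fix an origin $0\in V$, write $x\sim y$ for neighbours, and let $d$ be the
degree of $G$. The letter $K$ always denotes a finite non-empty subset of $V$,
and $\partial K$ is the set of vertices outside $K$ with a neighbour in $K$.
Amenability means that $\inf_K|\partial K|/|K|=0$. On a transient graph
$g<\infty$, and the probability that the walk never returns to its starting
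vertex is $1/g$.

\paragraph{Instructions}
Each vertex $x$ carries a stack $(\tau^{x,j})_{j\ge1}$ of instructions. An
instruction is \emph{sleep} with probability $\frac\lambda{1+\lambda}$, and is
otherwise a \emph{jump} to a uniformly chosen neighbour of $x$. The
instructions are independent of each other and of the initial configuration.
We write $\cP$ for the joint law and $\bE$ for its expectation.

To \emph{topple} $x$ is to use the first unused instruction at $x$, and this is
\emph{legal} if $x$ holds an active particle. A jump instruction moves one
particle to the indicated neighbour, waking any particle there. A sleep
instruction puts the particle at $x$ to sleep if it is alone, and has no effect
otherwise. For a finite sequence $\alpha$ of topplings, $m_\alpha(x)$ is the
number of topplings of $x$. A legal sequence of topplings in $K$
\emph{stabilizes} $K$ if it leaves no active particle in $K$. Vertices outside
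$K$ are not toppled, so a particle which leaves $K$ never comes back.

\paragraph{Properties}
We quote two standard facts, and nothing else, from the literature on ARW. They
are due to Rolla and Sidoravicius \cite{RS}; see \cite[Section 2]{ST} for the
setting of vertex-transitive graphs. The first is deterministic.

\begin{lemma}[Abelian property]\label{lem:abelian}
Fix any initial configuration and any array of instructions. If $\alpha$ and
$\beta$ are legal sequences in $K$ and $\alpha$ stabilizes $K$, then
$m_\beta\le m_\alpha$. If $\beta$ also stabilizes $K$, then $m_\beta=m_\alpha$
and the two sequences produce the same configuration.
\end{lemma}

Almost surely, every stack contains infinitely many jumps to each neighbour.
There is then no infinite legal sequence in $K$. Indeed, since $K$ holds
finitely many particles, the neighbours of a vertex toppled infinitely often
would be toppled infinitely often too, whereas $G$ is connected and infinite.
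So every legal sequence in $K$ extends to one that stabilizes $K$. Let $m_K(x)$
be the number of topplings of $x$ in the stabilization of $K$, and let
$S_K\subset K$ be the set of vertices left with a sleeping particle. By Lemma
\ref{lem:abelian} these do not depend on the order of the topplings, and $m_K$
increases with $K$. Put $m:=\sup_K m_K$.

\begin{lemma}[0-1 law]\label{lem:01}
For every $x\in V$, we have
$\mathbb P(\text{ARW fixates})=\cP(m(x)<\infty)\in\{0,1\}$.
\end{lemma}

We will always choose the next vertex to topple by looking only at the initial
configuration and the instructions already used. Given the past, the next
instruction then has its original law.

\subsection{Deleting sleep instructions}

For $A\subset K$, let $\tau^A$ be the array obtained from $\tau$ by deleting
all sleep instructions at vertices outside $A$. At such vertices the stacks of
$\tau^A$ consist of independent uniform jumps. Part (i) of the next lemma is
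the observation of \cite{FG} mentioned above, and part (ii) is standard.

\begin{lemma}\label{lem:delete}
Start with all particles active.

\noindent\textup{(i)} If $S_K=A$ with the array $\tau$, then $S_K=A$ with the
array $\tau^A$.

\noindent\textup{(ii)} Every jump instruction used to stabilize $K$ with $\tau$
is also used to stabilize $K$ with $\tau^\emptyset$.
\end{lemma}

\begin{proof}
Stabilize $K$ with $\tau$, and perform the same topplings with $\tau^A$,
skipping those which use a deleted instruction. By induction the two
configurations always agree, except that in the second one all particles
outside $A$ are active. In particular the second sequence is legal. If the
first sequence ends with $K\setminus A$ empty, then the second ends with the
same stable configuration in $K$, which gives (i). For (ii), take $A=\emptyset$
and extend the second sequence until it stabilizes $K$.
\end{proof}

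With $\tau^\emptyset$ we may stabilize $K$ by moving the particles one after
another, each until it leaves $K$. Their paths are then independent simple
random walks stopped on $\partial K$.

\section{Active phase on transient graphs}\label{sec:active}

In this section we prove Theorem \ref{thm:active}. The main estimate is the
following.

\begin{theorem}\label{thm:set}
Let $G$ be vertex-transitive and transient, and let
$q:=\frac{g\lambda}{1+g\lambda}$. Then, for all $\mu$ and all $A\subset K$,
\[
\cP(S_K=A)\le q^{|A|}.
\]
\end{theorem}

Before proving it, we show that a bound on the density of $S_K$ is a bound on
$\mu_c$. This is the Poisson case of the criterion of \cite{RT}.

\begin{lemma}\label{lem:criterion}
Let $G$ be vertex-transitive and amenable, and suppose that
$\bE|S_K|\le b\,|K|$ for all $K$. If ARW fixates almost surely, then
$\mu\le b$.
\end{lemma}

\begin{proof}
For $y\in\partial K$, let $N_y$ be the number of particles which jump to $y$
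during the stabilization of $K$, and let $W_y$ be the same number for the array
$\tau^\emptyset$. By Lemma \ref{lem:delete}(ii), $N_y\le W_y$. Since $W_y$
counts independent walks started from a Poisson configuration, it is a Poisson
variable. Its mean $w_y$ satisfies $\sum_{y\in\partial K}w_y=\mu|K|$.

We also have $N_y\le\sum_{x\sim y}m(x)$. By transitivity, for $t>0$,
\[
\cP(N_y>t)\le\delta_t:=\cP\Big(\sum_{x\sim0}m(x)>t\Big),
\]
and $\delta_t\to0$ as $t\to\infty$ by fixation and Lemma \ref{lem:01}. As
$\bE W_y^2=w_y^2+w_y\le(w_y+1)^2$, the Cauchy--Schwarz inequality gives
\[
\bE N_y\le t+\bE\big[W_y\,\mathbf 1\{N_y>t\}\big]
\le t+\sqrt{\delta_t}\,(w_y+1).
\]
Every particle that starts in $K$ either leaves $K$ or ends asleep in it, so
\[
\mu|K|=\bE|S_K|+\sum_{y\in\partial K}\bE N_y
\le b\,|K|+(t+1)\,|\partial K|+\sqrt{\delta_t}\,\mu|K| .
\]
Divide by $|K|$, let $|\partial K|/|K|\to0$, and then let $t\to\infty$.
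\end{proof}

\subsection{Proof of Theorem \ref{thm:set}}

Write $A=\{x_1,\dots,x_n\}$. By Lemma \ref{lem:delete}(i) it suffices to bound
the probability that $S_K=A$ with the array $\tau^A$. We perform legal
topplings in two steps.

\emph{First step.} Topple occupied vertices of $K\setminus A$, and vertices of
$A$ with at least two particles, for as long as there are any. No particle
falls asleep during this step. At its end $K\setminus A$ is empty and each
vertex of $A$ holds at most one particle. The number of particles in $K$ never
increases. Hence $S_K=A$ is possible only if every vertex of $A$ now holds one
active particle, and no particle leaves $K$ from now on. Suppose that $A$ is
indeed full.

\emph{Second step.} For $i=1,\dots,n$ in turn, move the particle at $x_i$, by
toppling the vertex where it currently is, until it falls asleep or leaves $K$.
Call round $i$ \emph{successful} in the first case, and stop the procedure in
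the second.

The moving particle can fall asleep only at $x_i$, because there are no sleep
instructions outside $A$ and at the other vertices of $A$ it is not alone. So a
successful round ends with one particle at each vertex of $A$ again. The
particles at $x_{i+1},\dots,x_n$ are still active, so the next round is legal.
Some of the particles at $x_1,\dots,x_{i-1}$ may have been woken, which plays
no role.

Whenever the moving particle is at $x_i$, it falls asleep with probability
$\frac\lambda{1+\lambda}$. Otherwise it sets out on a simple random walk, which
leaves $K$ before returning to $x_i$ with some probability $e_i\ge1/g$. Given
the past, round $i$ is therefore successful with probability
\[
\sum_{k\ge0}\Big(\frac{1-e_i}{1+\lambda}\Big)^k\frac{\lambda}{1+\lambda}
=\frac{\lambda}{\lambda+e_i}\le q .
\]
The event $S_K=A$ requires all $n$ rounds to be successful, so its probability
is at most $q^n$. \qed

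\subsection{Proof of Theorem \ref{thm:active}}

Let $s:=2+2g\lambda$, so that $qs=2g\lambda$. By Jensen's inequality and
Theorem \ref{thm:set},
\[
s^{\bE|S_K|}\le\bE\, s^{|S_K|}\le\sum_{A\subset K}(qs)^{|A|}
=(1+2g\lambda)^{|K|}.
\]
Thus $\bE|S_K|\le b\,|K|$ for all $K$ and all $\mu$, where
$b:=\log(1+2g\lambda)/\log(2+2g\lambda)$. By Lemma \ref{lem:criterion}, ARW is
active with positive probability whenever $\mu>b$. Hence
$\mu_c(\lambda)\le b<1$. Finally, $b\le 2g\lambda/\log2\le3g\lambda$. \qed

\section{Fixation on vertex-transitive graphs}\label{sec:fixation}

In this section we prove Theorem \ref{thm:fixation}. Fix $\epsilon\in(0,1)$ and
mark each jump instruction independently with probability $\epsilon$. A marked
instruction kills the particle, that is, sends it to an extra vertex which is
never toppled. Lemmas \ref{lem:abelian} and \ref{lem:delete} concern fixed
arrays and remain valid. We write $m^\epsilon_K$ and $S^\epsilon_K$ for the
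analogues of $m_K$ and $S_K$.

\begin{lemma}\label{lem:killed}
We have $\lim_{K\uparrow V}\cP(0\in S^\epsilon_K)\le\mu$.
\end{lemma}

\begin{proof}
Let $u_K(x)$ be the expected number of jump instructions, marked or not, used
at $x$ in the stabilization of $K$. By Lemma \ref{lem:delete}(ii), it is at
most the expected number of visits to $x$ by independent killed walks, one
started from each particle. The $n$-step transition probabilities $p_n$ of
simple random walk on $G$ are symmetric, so
\[
u_K(x)\le\mu\sum_{n\ge0}(1-\epsilon)^n\sum_{y\in V}p_n(y,x)=\frac\mu\epsilon .
\]
Hence $u_K(x)$ increases, as $K\uparrow V$, to a finite limit $u$, which by
transitivity does not depend on $x$.

Whether a given instruction gets used is independent of its value. So the
expected number of particles sent from $x$ to a given neighbour is
$(1-\epsilon)u_K(x)/d$. Counting arrivals at and departures from $0\in K$, we
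obtain
\[
\cP(0\in S^\epsilon_K)=\mu+\frac{1-\epsilon}{d}\sum_{x\sim0}u_K(x)-u_K(0)
\ \longrightarrow\ \mu-\epsilon u\le\mu . \qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:fixation}}]
We first recall an argument from \cite{ST}. Let $0\in K$, and perform legal
topplings in $K$ for as long as possible, but never topple $0$ when it holds a
single particle. If $0$ is empty at the end, then it was always empty, $K$ is
stable and $m^\epsilon_K(0)=0$. Otherwise $0$ holds the only active particle in
$K$, and with probability $\frac\lambda{1+\lambda}$ the next instruction puts
it to sleep and completes the stabilization. Therefore, for $0\in B\subset K$,
\[
\cP(0\in S^\epsilon_K)
\ge\frac\lambda{1+\lambda}\,\cP\big(m^\epsilon_K(0)\ge1\big)
\ge\frac\lambda{1+\lambda}\,\cP\big(m^\epsilon_B(0)\ge1\big).
\]
By Lemma \ref{lem:killed}, the right-hand side is at most $\mu$ for every
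finite $B\ni0$.

The stabilization of $B$ without killing uses finitely many instructions. As
$\epsilon\to0$, the probability that none of them is marked tends to one, and
on that event $m^\epsilon_B=m_B$. Letting $\epsilon\to0$ and then
$B\uparrow V$, we get
\[
\mu\ge\frac\lambda{1+\lambda}\,\cP\big(m(0)\ge1\big).
\]
If ARW is active with positive probability, then $m(0)=\infty$ almost surely by
Lemma \ref{lem:01}, and so $\mu\ge\frac\lambda{1+\lambda}$.
\end{proof}

\end{document}
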